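\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{{\textit{Remark}}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\coh}{H}
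\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\ark}{ar}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Eq}{Eq}

\begin{document}

\title[$\mu=0$ for almost all elliptic curves]{On the vanishing of the $\mu$-invariant for almost all elliptic curves over function fields of characteristic at most seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a global function field of characteristic $p\le 7$. We prove that $100\%$ of the elliptic curves over $K$, ordered by height, have $\mu$-invariant zero over the unramified $\Z_p$-extension of $K$. The field $K$ is fixed, with no condition on its genus or on the size of its field of constants. Equivalently, almost all of the associated elliptic surfaces are Hodge-Witt, although a positive proportion of them are not ordinary. More precisely, we show that the height of the formal Brauer group exceeds its dimension by an amount which is bounded in probability.
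\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an elliptic curve over a global field and its Selmer group over a $\Z_p$-extension. When the dual of this group is a finitely generated torsion Iwasawa module, its $\mu$-invariant vanishes exactly when it is finitely generated over $\Z_p$. Individual curves can have $\mu>0$, but one expects this to be exceptional.

For the cyclotomic $\Z_p$-extension of $\Q$, the expectation is made precise by a conjecture of Greenberg \cite[Conjecture 1.11]{Gre99}. Geng and Zhai \cite{GZ26} have recently proved it for a fixed curve and all large $p$. One can instead fix $p$ and vary the curve, as Kundu and Ray do in \cite{KR21}. In this direction, even the statement that $\mu=0$ for a set of curves of density one is a conjecture \cite[Conjecture 1.2]{MR24}. This paper is about its function field analogue.

\subsection{Our setting: a fixed function field}
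Let $K$ be the function field of a smooth projective geometrically connected curve $\cC$ of genus $g$ over a finite field $\F_q$ of characteristic $p$. Let $K_\infty^{(p)}$ be its unramified $\Z_p$-extension. For an elliptic curve $E/K$, the dual $X_{E/K}$ of $\Sel_{p^\infty}(E/K_\infty^{(p)})$ is finitely generated and torsion by Ochiai-Trihan \cite{OT09}. We write $\mu_{E/K}$ for its $\mu$-invariant.

\subsubsection{Generic vanishing}
Lai, Longhi, Suzuki, Tan and Trihan \cite{LLSTT21} identify $\mu_{E/K}$ with the dimension of the Tate-Shafarevich group, a notion due to Ulmer \cite{Ulm19}. They show that it can be positive on a whole isogeny class, so that the literal analogue of Greenberg's conjecture fails. They also prove, for $p>3$ and large height, that $\mu=0$ on a dense open subset of the moduli space of elliptic surfaces over $\cC_{\bar\F_q}$ \cite[Theorem 6.3.1]{LLSTT21}. Tan, Trihan and Tsoi \cite[Appendix A]{TTT26} extend this to the semistable locus, in connection with their work on the main conjecture.

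These theorems produce curves over unspecified constant extensions of $K$. They do not count curves over $K$ itself. The equations of the locus $\mu>0$ have degrees growing with the height, so for fixed $q$ this locus could a priori contain every $\F_q$-point of the moduli space.

\subsubsection{$p$-adic invariants over a fixed finite field}
The same difficulty occurs for the $p$-divisible groups of random curves, for which Cais, Ellenberg and Zureick-Brown \cite{CEZB13} proposed a heuristic. Sankar \cite{San19} and Garton, Thunder and Weir \cite{GTW24} have obtained results for fixed $q$ on ordinarity and $a$-numbers in some families. These invariants depend only on the Hasse-Witt matrix. For our problem that matrix is not enough, because it is singular for a positive proportion of elliptic surfaces. To reach density one we must control the Frobenius on Witt vector cohomology of arbitrarily large length.

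\subsection{Our results}
The \emph{height} of $E/K$ is $n=\deg(\Delta)/12$, where $\Delta$ is the minimal discriminant. Let $\mathcal E_n$ be the finite set of isomorphism classes of elliptic curves over $K$ of height $n$.

\begin{theorem}\label{t:main}
Let $K$ be any global function field of characteristic $p\in\{2,3,5,7\}$. Then
\[
\lim_{n\to\infty}\frac{|\{E\in\mathcal E_n:\mu_{E/K}=0\}|}{|\mathcal E_n|}=1 .
\]
\end{theorem}

We prove a stronger statement. Let $\cS\to\cC$ be the minimal elliptic surface of $E$, and put
\[
M=\coh^2(\cS,W\O_\cS),\qquad \kappa(E)=\dim_{\F_q}M/FM\in\Z_{\ge0}\cup\{\infty\}.
\]
For $n>0$, this is the height of the formal Brauer group of $\cS$ minus its dimension $n+g-1$. If $\kappa(E)$ is finite, then $\mu_{E/K}=0$ (Lemma \ref{l:kappa}).

\begin{theorem}\label{t:tight}
Let $K$ be as in Theorem \ref{t:main}. For every $\varepsilon>0$ there is an integer $B$ such that, for all large $n$, at least $(1-\varepsilon)|\mathcal E_n|$ of the curves in $\mathcal E_n$ satisfy $\kappa(E)\le B$.
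\end{theorem}

Corollary \ref{c:cons} gives the consequences for $L$-functions and for $p$-extensions of $K$. We expect both theorems to hold in every characteristic, but we do not prove them for $p\ge11$. Our argument needs a Weierstrass coefficient on which the Hasse invariant does not depend.

In Section \ref{s:formal}, we bound $\kappa(E)$ by the length of the cokernel of a square matrix $\Psi=\sum\psi_sV^s$ over $\F_p[[V]]$. Its constant term is the Hasse-Witt operator. Along suitable pencils of curves, $\psi_0$ is constant and each $\psi_s$ is a polynomial of bounded degree in the parameter. The construction rests on Artin-Mazur \cite{AM77}; related matrices appear in Stienstra \cite{Sti87} and Vlasenko \cite{Vla18}. We take the parameter to be a $p$-th power, a device used for another purpose by Poonen \cite{Poo04}.

In Section \ref{s:const}, we show that $\psi_0$ usually has a small kernel. Part of this kernel comes from finitely many places and does not behave randomly. We remove that part using the N\'eron mapping property. What remains is a matrix $\Phi=\sum\Phi_kV^k$ of bounded size.

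Section \ref{s:equi} is the core of the paper. We prove that each matrix coefficient of $\Phi_k$ is equidistributed, independently of $\Phi_1,\dots,\Phi_{k-1}$. These coefficients involve an approximate inverse of $\psi_0$, for which we have no formula. We use only that it almost intertwines multiplication by $t^p$ and by $t$, for a fixed $t\in K$. This is a semilinear form of the displacement rank of Kailath, Kung and Morf \cite{KKM79}. We combine it with the analytic rank of Gowers and Wolf \cite{GW11} and its subadditivity, due to Lovett \cite{Lov19}.

The theorems are deduced in Section \ref{s:proof}.

\subsection{Notation}
From now on $p\le7$. We write $\Omega=\Omega^1_\cC$. For a place $v$, we let $K_v\supset\O_v\supset\fm_v$ be the completion, its ring of integers and its maximal ideal. Fix $t\in K\setminus K^p$. Let $\pi\colon\cC\to\PP^1$ be the corresponding map, and write $\infty$ also for the polar divisor of $t$. For a non-zero section $f$ of a line bundle, put
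\[
D(f)=\lfloor \operatorname{div}(f)/p\rfloor .
\]

Linear algebra is over $\F_p$ unless stated otherwise. In particular, $\langle\ ,\ \rangle$ is the Serre duality pairing followed by the trace to $\F_p$. We put $\chi(x)=\exp(2\pi\sqrt{-1}\,x/p)$ for $x\in\F_p$, and $\EE$ denotes an average over a finite set.

A quantity is \emph{bounded} if it is bounded in terms of $K$, $t$ and the integer parameters fixed so far. Bounds never depend on the height or on the elliptic curve.

\section{The $\mu$-invariant and the formal group}\label{s:formal}

\subsection{Weierstrass equations}\label{su:W}
We use the following equations, together with an index $w$ and the integer $e=(p^2-1)/w$.
\[
\begin{array}{c|l|c|c}
p&\text{equation}&w&e\\ \hline
2&y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6&3&1\\
3&y^2=x^3+a_2x^2+a_4x+a_6&4&2\\
5&y^2=x^3+a_4x+a_6&6&4\\
7&y^2=x^3+a_4x+a_6&4&12
\end{array}
\]
The Hasse invariant is a non-zero constant multiple of $A:=a_{p-1}$. When $A=0$, the discriminant is a non-zero constant times a power of $a_w$. In all four cases the base $p$ digits of $e$ have sum $p-1$.

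For a line bundle $\cL$ of degree $n$, let $\Eq(\cL)$ be the space of such equations $a=(a_i)$ with $a_i\in\coh^0(\cC,\cL^i)$. We say that $a$ is \emph{minimal at $v$} if no change of coordinates over $\O_v$ puts every $a_i$ in $\fm_v^i$. This depends only on $a$ modulo $\fm_v^6$. We say that $a$ is \emph{minimal} if it is minimal everywhere and has non-zero discriminant.

Let $n$ be large. Then $\coh^1(\cL^i)=0$ for $i\ge1$, so every elliptic curve with Hodge bundle $\cL$ has a minimal equation in $\Eq(\cL)$. Its minimal equations form one orbit under a finite group of coordinate changes depending only on $\cL$, with stabilizer of order at most $24$. If $A$ and $a_w$ have no common zero, then $a$ is minimal. By M\"obius inversion, the probability of this tends to $\zeta_K(2)^{-1}>0$. Hence Theorem \ref{t:tight} follows from the next statement.

\begin{proposition}\label{p:main}
For every $\varepsilon>0$ there is $B$ with the following property. For every $\cL$ of large degree, the proportion of $a\in\Eq(\cL)$ which are minimal and have $\kappa>B$ is at most $\varepsilon$.
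\end{proposition}

\subsection{The Cartier module}\label{su:cartier}
We recall some Cartier theory \cite{Zin84}. Given a Weierstrass equation over an $\F_p$-algebra $R$, let $\cM(R)$ be the group of $p$-typical curves in its formal group. It carries operators $F$ and $V$ and an action of $W(R)$, with
\[
FV=VF=p,\qquad Fx=F(x)F,\qquad xV=VF(x)\qquad(x\in W(R)).
\]
The Teichm\"uller elements satisfy
\begin{equation}\label{e:carry}
[x]+[y]=[x+y]+\sum_{i\ge1}V^i[S_i(x,y)]F^i
\end{equation}
for universal polynomials $S_i$. Let $\fe$ be the $p$-typical part of the curve given by the standard parameter. Every element of $\cM(R)$ has a unique expansion $\sum_{s\ge0}V^s[x_s]\fe$. Write
\[
F\fe=\sum_{s\ge0}V^s[\alpha_s]\fe,\qquad \alpha_s\in\F_p[(a_i)_i].
\]

Give $a_i$ the weight $i$. The formal group law is homogeneous of weight $-1$ in variables of weight $-1$. Giving the variable of a curve the weight $-p$, we obtain two facts.
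\begin{itemize}
\item[(H1)] The polynomial $\alpha_s$ is homogeneous of weight $p^{s+1}-1$.
\item[(H2)] The $s$-th coefficient of $\sum V^j[x_j]\fe\pm\sum V^j[y_j]\fe$ is a polynomial in the $a_i,x_j,y_j$. It is homogeneous of weight $p^{s+1}-1$ when $x_j$ and $y_j$ have weight $p^{j+1}-1$.
\end{itemize}
Since $p\fe=VF\fe$, the coefficient $\alpha_0$ is the Hasse invariant, so $\alpha_0\in\F_p^\times A$. The equation with $a_w=1$ and all other coefficients zero defines a supersingular elliptic curve, whose formal group has height $2$. Hence the coefficient $\beta\in\F_p$ of $a_w^e$ in $\alpha_1$ is non-zero.

For $a\in\Eq(\cL)$ we obtain a Zariski sheaf $\cM$ on $\cC$. By homogeneity, $[z]\fe$ is well defined for a local section $z$ of $\cL^{-1}$, and $\cM/V\cM=\cL^{-1}$.

\begin{lemma}\label{l:kappa}
Let $a$ be a minimal equation for $E$.
\begin{enumerate}
\item $M/V^kM\cong\coh^1(\cC,\cM/V^k\cM)$ for all $k$, compatibly with $F$.
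\item If $\kappa(E)<\infty$, then $\mu_{E/K}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the computation of \cite[II]{AM77} in a relative setting. Let $f\colon\cS\to\cC$ be the fibration and $U\subset\cC$ an affine open subset. The sheaf $1+\tau\O_\cS[\tau]/(\tau^m)$ is a sheaf of truncated big Witt vectors. Its first cohomology on $\cS_U$ is the kernel of $\Pic(\cS_U[\tau]/(\tau^m))\to\Pic(\cS_U)$. This is the group of curves modulo $\tau^m$ in the formal group of $\Pic^0_{\cS_U/U}$. By \cite[9.5/4]{BLR90}, $\Pic^0_{\cS/\cC}$ is the identity component of the N\'eron model, which is the smooth locus of the minimal Weierstrass model.

Passing to the limit and taking $p$-typical parts gives $R^1f_*W_k\O_\cS=\cM/V^k\cM$. The Leray spectral sequence identifies the first cohomology of this sheaf with $\coh^2(\cS,W_k\O_\cS)=M/V^kM$.

(2) The groups $M/FM$ and $M/VM$ are finite, hence so is $M/pM$. Since $M$ is a pro-$p$ group, it is finitely generated over $\Z_p$, and $M[p^\infty]$ is finite. By \cite[Remark 3.1.4, Proposition 3.1.5]{LLSTT21}, $\mu_{E/K}$ is the length of $M[p^\infty]\otimes_{W[[V]]}W((V))$, where $W=W(\F_q)$. This module is zero.
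\end{proof}

\subsection{The Frobenius along a pencil}\label{su:pencil}
Put
\[
\cV=\pi_*\cL^{-1}\cong\bigoplus_i\O_{\PP^1}(-n_i),\qquad H=\coh^1(\cC,\cL^{-1})=\coh^1(\PP^1,\cV).
\]
Fix a basis $(z_i)$ of $\cV$ over $\F_q[t]$ such that $(t^{-n_i}z_i)$ is a basis over $\F_q[t^{-1}]$.

Let $a\in\Eq(\cL)$, let $\nu$ be a positive multiple of $p$, and let $c\in\coh^0(\cL^w(-\nu\infty))$. Let $a(u)$ be the equation obtained from $a$ by replacing $a_w$ with $a_w+uc$. It lies in $\Eq(\cL)$ if $u\in\F_q[t]$ has degree at most $\nu$.

\begin{proposition}\label{p:psi}
There are additive maps of sheaves
\[
\psi_{s,m}\colon\cV\to\cV(-m\nu\infty)\qquad\bigl(s\ge0,\ \ 0\le m\le (p^{s+1}-1)/w\bigr),
\]
which are $p^{s+1}$-linear over $\O_{\PP^1}$ and have the following properties. Put $\psi_s(u)=\sum_mu^m\psi_{s,m}$ and $\Psi(u)=\sum_s\psi_s(u)V^s$, where $V$ is now a commuting indeterminate.
\begin{enumerate}
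\item $\Psi(0)$ does not depend on $\nu$ or $c$.
\item $\psi_0(u)z=\alpha_0z^p$ does not depend on $u$, and $\psi_{1,e}z=\beta c^ez^{p^2}$.
\item Let $u\in\F_q[t]$ be a $p$-th power of degree at most $\nu$. If $a(u)$ is a minimal equation for $E$, then
\[
q^{\kappa(E)}\le\bigl|\coker\bigl(\Psi(u)\colon H[[V]]\to H[[V]]\bigr)\bigr| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
First let $u$ be an indeterminate, and work over $\O(\pi^{-1}\mathbb A^1)[u]$. By successive approximation, every $p$-typical curve has a unique expansion
\begin{equation}\label{e:digits}
\sum_{s\ge0}V^s\sum_{j,m,l}[b_{sjml}\,t^ju^mz_l]\fe,\qquad b_{sjml}\in\F_q,
\end{equation}
with finite inner sums. Apply this to
\[
F[z_i]\fe=\sum_sV^s[\alpha_sz_i^{p^{s+1}}]\fe .
\]
Set $\psi_{s,m}z_i=\sum_{j,l}b_{sjml}t^jz_l$ and extend semilinearly.

By (H2), the curves $\sum V^s[x_s]\fe$ with $\deg_ux_s\le(p^{s+1}-1)/w$ for all $s$ form a group. By (H1), this group contains $F[z_i]\fe$. The successive approximation stays inside it, which gives the range of $m$.

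Over $\F_q[t^{-1}]$, use the variable $t^{-\nu}u$ and the basis $(t^{-n_l}z_l)$. The two kinds of expansion agree over $\F_q[t^{\pm1}]$. The expansion of $F[t^{-n_i}z_i]\fe=[t^{-pn_i}]F[z_i]\fe$ is obtained by multiplying the monomials at level $s$ by $t^{-p^{s+1}n_i}$. By uniqueness, the resulting monomials are regular on the second chart. Thus $\psi_{s,m}$ maps $\cV$ to $\cV(-m\nu\infty)$.

Setting $u=0$ in \eqref{e:digits} gives (1). The formula for $\psi_0$ is clear, and $\alpha_0$ does not involve $a_w$. By \eqref{e:carry}, splitting $[\alpha_0z_i^p]\fe$ into monomials produces at level $1$ a correction independent of $u$. So $\psi_1(u)z-\alpha_1z^{p^2}$ is independent of $u$, which gives (2).

Now let $u$ be as in (3), and let $\cM$ belong to $a(u)$. Let $R_0$ be $\F_q[t]$, $\F_q[t^{-1}]$ or a localization of one of them, and let $R$ be its integral closure in $K$. Since $V(x)V(y)=pV(xy)$, the kernel of $W(R_0)/p\to R_0$ has square zero. Hence $bt^j\mapsto[bt^j]$ extends to a ring homomorphism $\lambda\colon R_0\to W(R_0)/p$, and
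\[
F\lambda(f)=\lambda(f^p)=[f^p].
\]
Define an additive map
\[
\iota\colon\cV(R_0)[V]/(V^k)\to\cM(R)/(p\cM(R)+V^k\cM(R))
\]
by $\iota(fz_iV^s)=V^s\lambda(f)[z_i]\fe$, and similarly on the second chart. It is surjective, as one sees on the graded pieces, and it is compatible with localization. Because $u$ and $t^{-\nu}u$ are $p$-th powers, each $[bt^ju^mz_l]\fe$ equals $\iota(bt^ju^mz_l)$. Therefore
\begin{equation}\label{e:iota}
F\circ\iota=\iota\circ\Psi(u).
\end{equation}
So far we have not used minimality.

Compute $\coh^1(\cM/V^k\cM)$ with the two standard charts. By \eqref{e:iota} and Lemma \ref{l:kappa}, $M/(FM+V^kM)$ is a quotient of $\coker\Psi(u)$ for every $k$. Since $M$ is compact, $FM$ is closed, and (3) follows.
\end{proof}

\section{The Hasse-Witt operator}\label{s:const}

\subsection{Classes with small support}
For a line bundle $\cJ$ and $y\in\coh^1(\cJ^{-1})$, let $\delta(y)$ be the least degree of an effective divisor $D$ such that $y$ vanishes in $\coh^1(\cJ^{-1}(D))$. Equivalently, $y$ is the class of a principal part with poles bounded by $D$. The number of $y$ with $\delta(y)\le B$ is bounded in terms of $B$, independently of $\cJ$.

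\begin{lemma}\label{l:frob}
Let $f$ be a non-zero section of a line bundle $\cN$. Suppose that $p\deg\cJ>2\deg\cN+2g-2$. If $y\in\coh^1(\cJ^{-1})$ and $fy^p=0$ in $\coh^1(\cN\cJ^{-p})$, then $y$ vanishes in $\coh^1(\cJ^{-1}(D(f)))$.
\end{lemma}

\begin{proof}
Let $\nabla$ be the canonical connection on $\cJ^{-p}$. The maps $z\mapsto fz^p$ and $x\mapsto f^2\nabla(x/f)$ give an exact sequence of abelian sheaves
\[
0\to\cJ^{-1}(D(f))\to\cN\cJ^{-p}\to\cN^2\cJ^{-p}\Omega .
\]
The last sheaf has no non-zero global sections. So the first map is injective on $\coh^1$.
\end{proof}

\begin{lemma}\label{l:hankel}
For every $\rho\ge1$ there is $C$ with the following property. Suppose that $\deg\cN\ge C$ and $\deg(\cJ\cN^{-1})\ge C$. Let $y\in\coh^1(\cJ^{-1})$. If the map $\coh^0(\cN)\to\coh^1(\cN\cJ^{-1})$, $c\mapsto cy$, has rank at most $\rho$, then $\delta(y)\le C$.
\end{lemma}

\begin{proof}
Let $f$ be the product of all non-zero polynomials of degree at most $\rho$ in $\F_p[t]$, and let $b=\deg f$. For $c\in\coh^0(\cN(-\rho\infty))$, the classes $cy,tcy,\dots,t^\rho cy$ are linearly dependent. Hence $fcy=0$ in $\coh^1(\cN\cJ^{-1}(b\infty))$. So the class $fy\in\coh^1(\cJ^{-1}((b+\rho)\infty))$ annihilates the image of
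\[
\coh^0(\cN(-\rho\infty))\otimes\coh^0(\Omega\cJ\cN^{-1}(-b\infty))\to\coh^0(\Omega\cJ(-(b+\rho)\infty)).
\]
This map is surjective when both degrees on the left exceed $2g$ \cite[Theorem 6]{Mum70}. Then $fy=0$, and so $\delta(y)\le(b+\rho)\deg\pi$.
\end{proof}

\subsection{The size of the kernel}
The dual of $H$ is $\coh^0(\cL\Omega)$. The annihilator of $\psi_0(H)$ is
\[
N_A=\{\eta\in\coh^0(\cL\Omega):\mathrm{Car}(A\eta)=0\},
\]
where $\mathrm{Car}\colon\cL^p\Omega\to\cL\Omega$ is the Cartier operator.

\begin{lemma}\label{l:corank}\mbox{}
\begin{enumerate}
\item Suppose that $A\ne0$ and $\dim\ker(\psi_0|H)\le r$. Then $\deg D(A)\le r$, and $\deg D(\eta)\le r+g$ for every non-zero $\eta\in N_A$.
\item For every $\varepsilon>0$ there is $r$ such that, for large $n$, the hypothesis of (1) holds with probability at least $1-\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\deg D(A)<n$, the principal parts bounded by $D(A)$ inject into $H$. They are killed by $\psi_0$. For the second bound, note that $f^p\eta\in N_A$ for all $f\in\coh^0(\O(D(\eta)))$, and apply Riemann-Roch.

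(2) Let $p\ge3$ and fix $\eta\ne0$. We have $\langle\eta,Az^p\rangle=\langle A,\eta z^p\rangle$. By Lemma \ref{l:frob}, the kernel of $z\mapsto\eta z^p$ on $H$ has at most $q^{\deg D(\eta)}$ elements. So $\eta\in N_A$ with probability at most $q^{\deg D(\eta)-(n+g-1)}$. There are at most $q^{n+2g-1-p\deg D}$ non-zero $\eta$ with $D(\eta)=D$. Summing over $D$, we find that the average of $|N_A|-1$ is at most $q^g\zeta_K(p-1)$. Now apply Markov's inequality.

Let $p=2$ and $A\neq0$. Then $\eta\mapsto\mathrm{Car}(A\eta)$ is a linear map on the Frobenius direct image of $\cL\Omega$, which has rank two. Its image is $\cL\Omega(-D(A))$. Its kernel is therefore a line bundle of Euler characteristic $\deg D(A)$, and $\dim_{\F_q}N_A\le\deg D(A)+g$. The probability that $A\ne0$ and $\deg D(A)=m$ is $O(q^m\cdot q^{-2m})$.
\end{proof}

Let $S_r$ be the finite set of places of degree at most $r$. Under the hypothesis of (1), $D(A)$ is supported on $S_r$, and $\ord_vA<p(r+1)$ for all $v$.

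\subsection{A local integrality property}

\begin{lemma}\label{l:neron}
Let $E/K_v$ be an elliptic curve with $j$-invariant not in $K_v^p$, given by a minimal equation. If $\xi\in\cM(K_v)$ and $F\xi\in\cM(\O_v)$, then $\xi\in\cM(\O_v)$.
\end{lemma}

\begin{proof}
Let $L$ be the fraction field of $\O_v[[\tau]]$. The curve $\xi$ defines a point $P\in E(K_v((\tau)))$. Since $p\xi=VF\xi$, we have $pP\in E(L)$, so $P$ is algebraic over $L$. The extension $K_v((\tau))/L$ is separable, because $\tau$ and a uniformizer of $K_v$ form a $p$-basis of both fields. Thus $P\in E(L^{\mathrm{sep}})$.

An elliptic curve with a rational point of order $p$ is a Frobenius twist, so its $j$-invariant is a $p$-th power. Since $L^{\mathrm{sep}}/K_v$ is separable, it follows that $E(L^{\mathrm{sep}})[p]=0$. Hence $P$ equals its conjugates, and $P\in E(L)$.

The homomorphism $\O_v\to\O_v[[\tau]]$ is regular. By Popescu's theorem \cite{Pop86}, $\O_v[[\tau]]$ is a filtered colimit of smooth $\O_v$-algebras, which we may take to be domains. For one of them, say $R$, the point $P$ comes from a rational map from $\operatorname{Spec}(R\otimes K_v)$ to $E$. A rational map from a smooth variety to an abelian variety is a morphism. By the N\'eron mapping property, it extends to an $R$-point of the N\'eron model.

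So $P$ is an $\O_v[[\tau]]$-point of the N\'eron model, and it vanishes at $\tau=0$. It therefore lies in the formal group of the minimal equation over $\O_v[[\tau]]$.
\end{proof}

Fix $r$. Consider the compact set of equations over $\O_v$ which are minimal at $v$ and have $\ord_vA<p(r+1)$. Let $Y_{v,m}$ be the subset of those for which there is $\xi=\sum V^s[x_s]\fe\in\cM(K_v)$ with
\[
x_0\notin\O_v,\qquad F\xi\in\cM(\O_v)+V^m\cM(K_v).
\]

\begin{lemma}\label{l:Y}
The sets $Y_{v,m}$ are closed, and their Haar measure tends to $0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The second condition says that the first $m$ coefficients of $F\xi$ are integral. The $s$-th coefficient is $\alpha_0x_s^p$ plus a polynomial in $a,x_0,\dots,x_{s-1}$. So for $s<m$ the element $x_s$ lies in a compact set depending only on $r$ and $s$. For $s\ge m$ we may take $x_s=0$.

By compactness, the decreasing sets $Y_{v,m}$ are closed, and for $a$ in their intersection there is a non-integral $\xi$ with $F\xi$ integral. By Lemma \ref{l:neron}, such an $a$ has discriminant zero or $j$-invariant in $K_v^p$. These equations form a null set. Indeed, $K_v^p$ is a null set, and $j$ is a submersion outside a proper Zariski closed subset.
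\end{proof}

\begin{definition}
An equation $a\in\Eq(\cL)$ is \emph{$(r,m_0)$-good} if $A\ne0$, $\dim\ker(\psi_0|H)\le r$, and at every $v\in S_r$ it is minimal and does not lie in $Y_{v,m_0}$.
\end{definition}

A closed set of small measure is contained in a finite union of residue classes of small measure. For large $n$, the space $\Eq(\cL)$ is equidistributed modulo any fixed power of $\fm_v$. So Lemmas \ref{l:corank} and \ref{l:Y} give the following.

\begin{corollary}\label{c:good}
For every $\varepsilon>0$ there are $r$ and $m_0$ such that, for large $n$, all but a proportion $\varepsilon$ of the $a\in\Eq(\cL)$ are either $(r,m_0)$-good or non-minimal at some place of $S_r$.
\end{corollary}

\subsection{Reduction to a matrix of bounded size}\label{su:reduce}
Fix $r$ and $m_0$. Let $n$ be large and let $a$ be $(r,m_0)$-good. Let $\cP=\bigoplus_v\cL^{-1}\otimes(K_v/\O_v)$ be the space of principal parts. It is also the space of principal parts of $\cV$. So $\Psi(u)$ acts on $\cP((V))$, compatibly with the map $\cP\to H$. Define
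\[
Z=\{\zeta\in V^{-1}\cP[V^{-1}]:\Psi(0)\zeta\in\cP[[V]]\}.
\]

\begin{lemma}\label{l:Z}
We have $Z\subset V^{-m_0}\cP[V]$. The coefficients of the elements of $Z$ have poles of bounded order, all lying above $\pi(S_r)$.
\end{lemma}

\begin{proof}
Let $\zeta=\sum\zeta_sV^s\in\cP[[V]]$ satisfy $\Psi(0)\zeta\equiv0\bmod V^{m_0}$. For the first assertion we must show that $\zeta_0=0$.

Suppose that $\zeta_0$ has a pole at $v$. Since $A\zeta_0^p=0$, the place $v$ occurs in $D(A)$, so $v\in S_r$. Represent the $\zeta_s$ above $\pi(v)$ by rational sections of $\cV$, and lift their image under $\iota$ to $\xi\in\cM(K)$. By \eqref{e:iota}, there is $\xi'\in\cM(K)$ such that
\[
F\xi-p\xi'\in\cM(\O_v)+V^{m_0}\cM(K_v).
\]
The curve $\xi-V\xi'$ then shows that $a\in Y_{v,m_0}$, a contradiction.

If the poles of $\psi_0y$ are bounded by $D$, then those of $y$ are bounded by $D+D(A)$. Also, $\psi_{s,0}$ maps $\cV(D')$ to $\cV(p^{s+1}D')$ for any divisor $D'$ on $\PP^1$. The second assertion follows by induction on the coefficients, starting from the lowest.
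\end{proof}

Thus $Z$ has bounded dimension. For large $n$ it injects into $V^{-1}H[V^{-1}]$, and we identify it with its image.

We now choose the pencils. Fix $k_0\ge1$. For an integer $N\ge1$, we take
\begin{equation}\label{e:u}
\begin{gathered}
\nu=p(\deg\varpi+\nu_0+N),\qquad c\in\coh^0(\cL^w(-\nu\infty)),\\
u=(\varpi h)^p,\qquad h\in\F_p[t],\quad\deg h<N.
\end{gathered}
\end{equation}
Here $0\ne\varpi\in\F_p[t]$ and $\nu_0\ge0$ depend only on $r,m_0,k_0$. They are chosen so that $u$, as a section of $\O_{\PP^1}(\nu)$, vanishes to high order at every point of $\pi(S_r)$. By Lemma \ref{l:Z}, we can make this order so high that:
\begin{itemize}
\item[(U1)] $a(u)\equiv a\bmod\fm_v^6$ for all $v\in S_r$ and all $a\in\Eq(\cL)$;
\item[(U2)] $\Psi(u)\zeta\equiv\Psi(0)\zeta\bmod V^{k_0+1}$ for all good $a$ and all $\zeta\in Z$.
\end{itemize}

The subspace $\Xi=Z\oplus H[[V]]$ of $H((V))$ is stable under $V$. So it is a free $\F_p[[V]]$-module of rank $\dim H$. By (U2), $\Psi(u)$ maps $\Xi$ to $H[[V]]$.

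We have $V\Xi=VZ\oplus VH[[V]]$ and $VZ\subset Z\oplus H$. Choose a complement $H'$ to $H\cap VZ$ in $H$, and a complement $Z'$ to the projection of $VZ$ in $Z$. Then $H^\sharp=Z'\oplus H'$ is a complement to $V\Xi$ in $\Xi$, so $\Xi=H^\sharp[[V]]$. The projection $j\colon H^\sharp\to H$ has kernel and cokernel of bounded dimension. Write
\[
\Psi(u)|_{H^\sharp}=\sum_{s\ge0}\psi_s^\sharp(u)V^s .
\]
For $s\le k_0$, the map $\psi_s^\sharp(u)-\psi_s(u)j$ factors through $Z'$. By (U2) it does not depend on $u$ or $c$. In particular $\psi_0^\sharp$ does not depend on $u$ or $c$.

\begin{lemma}\label{l:vectors}\mbox{}
\begin{enumerate}
\item The image of $\psi_0^\sharp$ contains $\psi_0(H)$. Hence $\dim\coker\psi_0^\sharp\le r$, and every non-zero $\eta\in\coh^0(\cL\Omega)$ which annihilates this image has $\deg D(\eta)\le r+g$.
\item If $0\ne x\in\ker\psi_0^\sharp$, then $\delta(jx)\ge n/p-O(1)$.
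\end{enumerate}
\end{lemma}

\begin{proof}
The map $\psi_0^\sharp$ is the map $\Xi/V\Xi\to H$ induced by $\Psi(0)$, and $H\subset\Xi$. With Lemma \ref{l:corank}, this gives (1).

For (2), write $x=\zeta+jx$ with $\zeta\in Z$. Represent $jx$ by a principal part $y$ whose polar divisor has degree $\delta(jx)$. The constant term of $\Psi(0)(\zeta+y)$ is a principal part with trivial class in $H$. Its polar divisor $D$ has degree at most $p\,\delta(jx)+O(1)$. If $\deg D<n$, then $\coh^0(\cL^{-1}(D))=0$, so this principal part is zero. Then $V^{-1}(\zeta+y)\in Z$. Hence $x\in V\Xi\cap H^\sharp=0$, a contradiction.
\end{proof}

Choose complements to the kernel and the image of $\psi^\sharp_0$. Let $G^\sharp\colon H\to H^\sharp$ be the corresponding partial inverse, extended by zero. Gaussian elimination shows that $\Psi(u)\colon\Xi\to H[[V]]$ has the same cokernel as its Schur complement
\[
\Phi(u)=\sum_{k\ge1}\Phi_k(u)V^k\colon(\ker\psi_0^\sharp)[[V]]\to(\coker\psi_0^\sharp)[[V]],
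\]
where
\begin{equation}\label{e:schur}
\Phi_k=\sum_{\substack{s_1+\dots+s_l=k\\ s_i\ge1}}(-1)^{l-1}\psi^\sharp_{s_l}G^\sharp\psi^\sharp_{s_{l-1}}\cdots G^\sharp\psi^\sharp_{s_1}.
\end{equation}
This is a square matrix of size at most $r$, and
\begin{equation}\label{e:coker}
\bigl|\coker(\Psi(u)|H[[V]])\bigr|\le|Z|\cdot|\coker\Phi(u)| .
\end{equation}

Put $G=jG^\sharp\colon H\to H$, and write $\equiv$ for equality up to a map of bounded rank. Then $\psi_0G\equiv G\psi_0\equiv1$ on $H$. In particular $G$ has bounded kernel.

Identify $H$ with the $\F_q$-span of the $t^bz_i$ with $-n_i<b<0$ inside $\cV(\mathbb G_m)$. Let $\pr\colon\cV(\mathbb G_m)\to H$ be the projection along the other monomials. It sends a \v Cech cochain to its class. Put $\bG=G\circ\pr$, an endomorphism of $\cV(\mathbb G_m)$.

\begin{lemma}\label{l:disp}
$\bG\,t^p\equiv t\,\bG$.
\end{lemma}

\begin{proof}
Looking at monomials, we see that $\pr t\equiv\pr t\pr\equiv t\pr$. Since $\psi_0t=t^p\psi_0$ on $\cV(\mathbb G_m)$, we get
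\[
\pr\psi_0\pr t\bG\equiv\pr t^p\psi_0\bG\equiv\pr t^p\pr\psi_0\bG\equiv\pr t^p\pr\equiv\pr t^p .
\]
Applying $G$ gives $\pr t\bG\equiv\bG t^p$. Finally, $\pr t\bG\equiv t\bG$.
\end{proof}

\section{Equidistribution of the higher terms}\label{s:equi}

\subsection{Statement and the analytic rank}
We keep the notation of \S\ref{su:reduce}. Given a good $a$ and a section $c$ as in \eqref{e:u}, let $\epsilon(a,c)$ be the maximum of $|\EE_h\,\chi(f(h))|$ over all functions
\begin{equation}\label{e:f}
f(h)=\langle\eta,\Phi_k(u)x\rangle+\Theta(\Phi_1(u),\dots,\Phi_{k-1}(u)).
\end{equation}
Here $1\le k\le k_0$, the vectors $x\in\ker\psi_0^\sharp$ and $\eta\in(\coker\psi_0^\sharp)^*$ are non-zero, and $\Theta$ is any linear form. We put $\epsilon(a,c)=0$ if $\psi_0^\sharp$ is invertible.

\begin{proposition}\label{p:equi}
For fixed $r,m_0,k_0$, we have
\[
\lim_{N\to\infty}\ \limsup_{n\to\infty}\ \sup_{\cL,\,a}\ \EE_c\,\epsilon(a,c)=0,
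\]
where $\cL$ has degree $n$ and $a\in\Eq(\cL)$ is $(r,m_0)$-good.
\end{proposition}

Let $T$ be a $d$-linear form on finite-dimensional $\F_p$-vector spaces. Put $\bias(T)=\EE\,\chi(T)$ and $\ark(T)=-\log_p\bias(T)$. We use the following facts.
\begin{itemize}
\item[(A1)] Single out one variable. Then $\bias(T)$ is the probability, over the other variables, that the resulting linear form is zero. Hence restricting variables to subspaces does not increase $\ark$.
\item[(A2)] $\ark(T+T')\le\ark(T)+\ark(T')$ \cite[Theorem 1.5]{Lov19}.
\item[(A3)] If $T$ is the product of two multilinear forms in complementary non-empty sets of variables, then $\ark(T)\le1$ \cite[Theorem 1.7]{Lov19}.
\item[(A4)] Let $f$ be a polynomial function of degree at most $d$, and let $T$ be its $d$-th difference, which is a $d$-linear form. Then $|\EE\,\chi(f)|^{2^d}\le\bias(T)$. This is Weyl's inequality, proved by $d$ applications of Cauchy-Schwarz.
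\end{itemize}
We write $T\approx T'$ if $\ark(T-T')$ is bounded.

There are boundedly many choices of $k,x,\eta$, and they do not depend on $c$. We fix them and put
\[
z=jx,\qquad d=(p-1)k .
\]

\subsection{The terms of top degree}\label{su:top}
Let $\sigma(m)$ be the sum of the base $p$ digits of $m$. The element $u$ is additive in $h$, and $u^m$ is a product of $\sigma(m)$ factors of the form $u^{p^b}$. So $u^m$ is a polynomial function of $h$ of degree at most $\sigma(m)$.

The least $m$ with $\sigma(m)>(p-1)s$ is $2p^s-1$. For $s\ge1$, we have $(p^{s+1}-1)/w<2p^s-1$ in all four cases. Hence $\psi^\sharp_s(u)$ has degree at most $(p-1)s$ in $h$ for $1\le s\le k_0$. By \eqref{e:schur}, the function \eqref{e:f} has degree at most $d$, and its second summand has smaller degree.

A \emph{word} is a sequence $(s_1,m_1),\dots,(s_l,m_l)$ such that
\[
s_i\ge1,\qquad\sum s_i=k,\qquad m_i\le(p^{s_i+1}-1)/w,\qquad\sigma(m_i)=(p-1)s_i .
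\]
The \emph{principal word} consists of $k$ copies of $(1,e)$. Write each $m_i$ as a sum of $\sigma(m_i)$ powers $p^b$. We call each summand a \emph{slot} of the $i$-th block, and define its \emph{level} to be $b+s_{i+1}+\dots+s_l$.

A \emph{pattern} $\omega$ is a word together with a numbering of its $d$ slots. It has a vector of levels $\ell(\omega)\in\Z_{\ge0}^d$. Given variables $u_1,\dots,u_d$, let $X_i$ be the product of the $u_j^{p^b}$ over the slots of the $i$-th block, where $j$ is the number of the slot and $p^b$ is its summand. For $R\in\F_p[t^p]$, define the $d$-linear form
\begin{equation}\label{e:U}
U_\omega[R](u_1,\dots,u_d)=\langle\eta,\ \pr\, R\,X_l\psi_{s_l,m_l}\bG\cdots\bG X_1\psi_{s_1,m_1}z\rangle .
\end{equation}
The $d$-th difference of \eqref{e:f} is then
\begin{equation}\label{e:T}
T(h_1,\dots,h_d)=\sum_\omega(-1)^{l-1}U_\omega[1](u_1,\dots,u_d),\qquad u_j=(\varpi h_j)^p .
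\end{equation}

We want to isolate the principal word in this sum. Let $\F_p[Y_1,\dots,Y_d]$ act on forms, with $Y_j$ multiplying $u_j$ by $t^p$. By Lemma \ref{l:disp}, a factor $t^p$ of $X_i$ passes through the next $\bG$ as $t$. The error inserts a fixed operator of bounded rank between two blocks, so it has bounded analytic rank by (A2) and (A3). The factor $t$ then passes through $\psi_{s_{i+1},m_{i+1}}$ as $(t^p)^{p^{s_{i+1}}}$. Iterating, we find that for a fixed polynomial $Q$
\begin{equation}\label{e:move}
Q\cdot U_\omega[R]\approx U_\omega[R\,Q_{\ell(\omega)}],\qquad Q_\ell:=Q(t^{p^{1+\ell_1}},\dots,t^{p^{1+\ell_d}}).
\end{equation}
The implied bound does not depend on $N$. The argument uses nothing about the maps $\psi_{s,m}$ except their semilinearity.

Fix a numbering of the principal word, and let $\ell^*$ be its vector of levels. Let $\Sigma$ be the set of all patterns $\omega$ with $\ell(\omega)=\ell^*$.

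\begin{lemma}\label{l:isolate}
All patterns in $\Sigma$ belong to the principal word, and $|\Sigma|$ is prime to $p$. There is a polynomial $Q$, depending only on $p$ and $k$, such that $Q_{\ell^*}\ne0$ and $Q_{\ell(\omega)}=0$ for all $\omega\notin\Sigma$.
\end{lemma}

\begin{proof}
For any pattern we have $\sum_jp^{\ell_j}=\sum_im_ip^{s_{i+1}+\dots+s_l}$. Moreover,
\[
e(1+p+\dots+p^{s-1})-\frac{p^{s+1}-1}{w}=\frac{p^s-p}{w},
\]
which is positive for $s\ge2$. So $\sum_jp^{\ell_j}\le e(1+p+\dots+p^{k-1})$, with equality only for the principal word. This proves the first claim. Each level occurs at most $p-1$ times in $\ell^*$, and $|\Sigma|$ is the product of the factorials of these multiplicities.

Let $\ell=\ell(\omega)\ne\ell^*$. The vector $\ell-\ell^*$ is not a positive constant, by the inequality above. It is not a negative constant, because $\ell^*$ has an entry $0$. So there are $i,j$ with $\ell_i-\ell_j\ne\ell_i^*-\ell_j^*$. The polynomial $Y_i^{p^{\ell_j}}-Y_j^{p^{\ell_i}}$ vanishes under the substitution for $\ell$, but not under that for $\ell^*$. Let $Q$ be the product of these polynomials over all such $\ell$.
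\end{proof}

\subsection{The principal word}
Recall that $\psi_{1,e}=\beta c^e\varphi^2$, where $\varphi(y)=y^p$. The principal word therefore also gives multilinear forms in $c$. Let $\omega$ be a pattern of the principal word. Let $c_1,\dots,c_d$ be sections of $\cL^w$, and form the products $X_i$ from the $c_j$ instead of the $u_j$. Put
\[
U'_\omega[R](c_1,\dots,c_d)=\langle\eta,\ \pr\, R\,X_k\varphi^2\bG\cdots\bG X_1\varphi^2z\rangle .
\]
These forms also satisfy \eqref{e:move}, with $Y_j$ multiplying $c_j$ by $t^p$.

\begin{lemma}\label{l:nondeg}
Fix $0\ne R\in\F_p[t^p]$ and $\nu'\ge\deg R$. Put $D=\nu'\infty$. Then the bias of $\sum_{\omega\in\Sigma}U'_\omega[R]$ on $\coh^0(\cL^w(-D))^d$ tends to $0$ as $n\to\infty$, uniformly in $\cL,a,x,\eta$.
\end{lemma}

\begin{proof}
Consider any sequence of data with $n\to\infty$. Call a sequence of random classes $y\in\coh^1(\cJ^{-1})$ \emph{non-local} if $\delta(y)\to\infty$ in probability. Call a sequence of random variables \emph{diffuse} if the largest probability of a single value tends to $0$. We have three rules.
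\begin{itemize}
\item[(a)] A diffuse class is non-local. Its image under an additive map with bounded kernel is diffuse.
\item[(b)] Let $y$ be non-local, and let $c$ be uniform in $\coh^0(\cN)$ and independent of $y$. If $\deg\cN$ and $\deg(\cJ\cN^{-1})$ tend to infinity, then $cy$ is diffuse.
\item[(c)] Let $y$ be non-local, and let $f\ne0$ be a section of $\cN$ with $\deg D(f)$ bounded. If $p\deg\cJ-2\deg\cN\to\infty$, then $fy^p$ is non-local.
\end{itemize}
Rule (a) is clear and (b) follows from Lemma \ref{l:hankel}. For (c), suppose that $fy^p$ vanishes in $\coh^1(\cN\cJ^{-p}(D'))$ with $\deg D'$ bounded. Lemma \ref{l:frob}, applied to $f$ as a section of $\cN(D')$, gives $\delta(y)\le\deg D(f)+\deg D'$.

The maps $X_i\varphi^2$ and $RX_k\varphi^2$ are endomorphisms of the sheaf $\cL^{-1}$, so we may compute in cohomology. We sum over $\Sigma$ one level at a time. In each step, $c_1,c_2,\dots$ denote the variables of the level under consideration.

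\emph{The case $p\le5$.} The $i$-th block consists of the $p-1$ slots of level $k-i$. Define classes in $\coh^1(\cL^{-p})$ by
\[
y_1=z^p,\qquad y_{i+1}=G(c_1\cdots c_{p-1}\,y_i^p)^p\quad(1\le i<k),
\]
using the variables of level $k-i$. The class $z$ is non-local by Lemma \ref{l:vectors}. By the three rules, so are all the $y_i$.

\emph{The case $p=7$.} Here $e=5+7$. Level $k$ has one slot and level $0$ has five. For $1\le i<k$, level $k-i$ has five slots in the $i$-th block and one in the next block. Define classes in $\coh^1(\cL^{-3})$ by
\[
y_1=c_1z^p,\qquad y_{i+1}=\sum_{j=1}^6c_j\,G\Bigl(\prod_{j'\ne j}c_{j'}\cdot y_i^p\Bigr)^p,
\]
using the variables of levels $k$ and $k-i$ respectively. The class $y_1$ is diffuse.

To treat $y_{i+1}$, we restrict the six variables to subspaces, as (A1) allows. By Riemann-Roch, there are a line bundle $\cN$ and an injection $\vartheta\colon\cN^p\to\cL^4(-D-\infty)$ whose cokernel has bounded degree. Thus $\deg\cN=4n/7+O(1)$. Take
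\[
c_j=\vartheta b_j^p\quad(j\le5),\qquad c_6=t\vartheta b_6^p,\qquad b_j\in\coh^0(\cN).
\]
Then $y_{i+1}=\vartheta(y'^p+ty''^p)$ with $y',y''\in\coh^1(\cN\cL^{-1})$, where
\[
y''=b_6\,G\bigl(\vartheta^5(b_1\cdots b_5\,y_i)^p\bigr).
\]
The degrees of $\cL^3\cN^{-5}$ and $\cL\cN^{-1}$ are $n/7+O(1)$ and $3n/7+O(1)$. By Lemma \ref{l:frob}, the $p$-th power map is injective on $\coh^1(\cN^5\cL^{-3})$. So if $y_i$ is non-local, then $y''$ is diffuse by (a) and (b).

Since $t\notin K^p$, the map $(f',f'')\mapsto f'^p+tf''^p$ embeds $\O_\cC^2$ in the Frobenius direct image of $\O_\cC(\infty)$. Its cokernel is a fixed coherent sheaf. After tensoring with $\cN\cL^{-1}$, this cokernel has boundedly many sections. Hence $(y',y'')\mapsto y_{i+1}$ has bounded kernel, and $y_{i+1}$ is diffuse. By induction, all the $y_i$ are non-local.

\emph{The last level.} Let $e_0$ be the number of slots of level $0$. In all cases our form is a non-zero constant times
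\[
\langle c_{e_0},\ c_1\cdots c_{e_0-1}\,(R\eta)\,y_k^p\rangle .
\]
The section $R\eta$ of $\cL\Omega(D)$ has $\deg D(R\eta)\le r+g+\deg D$ by Lemma \ref{l:vectors}. So $(R\eta)y_k^p$ is non-local by (c). By (a) and (b), the class
\[
c_1\cdots c_{e_0-1}(R\eta)y_k^p\in\coh^1(\cL^{-w}\Omega(D))
\]
is non-local. In particular, it is non-zero with probability tending to $1$. This space is the dual of $\coh^0(\cL^w(-D))$, so the lemma follows from (A1).
\end{proof}

\subsection{Proof of the equidistribution}

\begin{proof}[Proof of Proposition \ref{p:equi}]
We apply Weyl's inequality twice, first in $h$ and then in $c$.

By (A4), $|\EE_h\chi(f)|^{2^d}\le\bias(T)$, with $T$ as in \eqref{e:T}. This form does not depend on $\Theta$. Let $Q$ be as in Lemma \ref{l:isolate} and put $N'=N-\deg Q$. Multiplying $u_j$ by $t^p$ amounts to multiplying $h_j$ by $t$. So on polynomials $h_j$ of degree less than $N'$, the form $Q\cdot T$ is a linear combination of boundedly many restrictions of $T$. By \eqref{e:move},
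\[
Q\cdot T\approx\pm T_c',\qquad T'_c:=\sum_{\omega\in\Sigma}U_\omega[Q_{\ell^*}].
\]
By (A1) and (A2), there is a constant $C\ge1$, independent of $N$ and $n$, such that $\ark(T'_c)\le C\ark(T)+C$. By Jensen's inequality, it is therefore enough to prove that, for fixed $N$,
\begin{equation}\label{e:goal}
\EE_c\bias(T'_c)\le d\,p^{-N'}+o(1)\qquad(n\to\infty),
\end{equation}
uniformly in the data.

The probability that some $h_j$ vanishes is at most $dp^{-N'}$. So we fix non-zero $h_1,\dots,h_d$, and show that $\EE_c\,\chi(T'_c(h_1,\dots,h_d))\to0$. From here on, bounds may depend on $N$.

Since $\psi_{1,e}=\beta c^e\varphi^2$, the function $c\mapsto T'_c(h_1,\dots,h_d)$ is a polynomial of degree at most $d$. Let $T''(c_1,\dots,c_d)$ be its $d$-th difference. The $u_j$ are now fixed elements of $\F_p[t^p]$ of bounded degree. We move them to the last block, as in the proof of \eqref{e:move}. For every $\omega\in\Sigma$ this produces the same factor $\prod_ju_j^{p^{\ell_j^*}}$. Therefore
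\[
T''\approx\beta^k|\Sigma|\sum_{\omega'}U'_{\omega'}[R],\qquad R=Q_{\ell^*}\prod_ju_j^{p^{\ell_j^*}}\ne0,
\]
where $\omega'$ runs over all patterns of the principal word.

Choose $\nu'\ge\max(\nu+p\deg Q,\ \deg(RQ_{\ell^*}))$, and apply $Q$ again. On $\coh^0(\cL^w(-\nu'\infty))^d$ we get
\[
Q\cdot T''\approx\beta^k|\Sigma|\sum_{\omega'\in\Sigma}U'_{\omega'}[RQ_{\ell^*}].
\]
The constant $\beta^k|\Sigma|$ is non-zero in $\F_p$. By Lemma \ref{l:nondeg}, the analytic rank of the right-hand side tends to infinity. By (A1) and (A2), so does $\ark(T'')$. Now (A4) gives \eqref{e:goal}.
\end{proof}

\section{$\mu=0$ for almost all elliptic curves}\label{s:proof}

\subsection{Proof of the theorems}

\begin{lemma}\label{l:smith}
Let $a$ be $(r,m_0)$-good and fix $c$. The proportion of $h$ for which $\coker\Phi(u)$ is not killed by $V^{k_0}$ is at most
\[
2^r(3/4)^{k_0}+k_0\,2^rp^{r^2k_0}\,\epsilon(a,c).
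\]
\end{lemma}

\begin{proof}
Let $\rho_k$ be the number of elementary divisors of $\Phi$ which are divisible by $V^k$, including those equal to zero. It depends only on $\Phi$ modulo $V^k$, and $r\ge\rho_1\ge\rho_2\ge\cdots$.

Let $k\le k_0$, and fix a value of $\Phi$ modulo $V^k$ with $\rho_k>0$. Choose a vector $x(V)$ and a covector $\eta(V)$ with non-zero constant terms such that
\[
\Phi x(V)\equiv0,\qquad\eta(V)\Phi\equiv0\pmod{V^k}.
\]
Suppose that $\rho_{k+1}=\rho_k$, so that no elementary divisor equals $V^k$. In Smith normal form, a divisor $V^i$ with $i<k$ contributes a multiple of $V^{2k-i}$ to $\eta(V)\Phi x(V)$. Hence $\eta(V)\Phi x(V)\equiv0\bmod V^{k+1}$.

The coefficient of $V^k$ in this expression is $\langle\eta(0),\Phi_kx(0)\rangle$ plus a constant determined by our choices. By Fourier inversion, the probability that $\Phi$ has the given value modulo $V^k$ and that $\rho_{k+1}=\rho_k$ is at most $1/p$ times the probability of that value, plus $\epsilon(a,c)$.

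Let $I_k$ be the average of the function which equals $2^{\rho_k}$ when $\rho_k>0$ and vanishes otherwise. Since $\frac1p+\frac12(1-\frac1p)\le\frac34$, summing over the values of $\Phi$ modulo $V^k$ gives
\[
I_{k+1}\le\tfrac34I_k+2^rp^{r^2k}\epsilon(a,c).
\]
We have $I_1\le2^r$, and the proportion to be estimated is at most $I_{k_0+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main} and Theorems \ref{t:main} and \ref{t:tight}]
Let $\varepsilon>0$. Choose $r$ and $m_0$ by Corollary \ref{c:good}. Choose $k_0$ with $2^r(3/4)^{k_0}<\varepsilon$, and then $\varpi$ and $\nu_0$ as in \S\ref{su:reduce}. Let $B$ be $rk_0$ plus the bound on $\dim Z$ given by Lemma \ref{l:Z}. Call an equation \emph{bad} if it is minimal and has $\kappa>B$.

Let $a$ be good. If $\coker\Phi(u)$ is killed by $V^{k_0}$, then $a(u)$ is not bad, by \eqref{e:coker} and Proposition \ref{p:psi}. By Proposition \ref{p:equi} and Lemma \ref{l:smith}, we can therefore fix $N$ such that, for all large $n$ and all good $a$, the equation $a(u)$ is bad for a proportion at most $2\varepsilon$ of the pairs $(c,h)$.

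If $a$ is non-minimal at a place of $S_r$, then so is $a(u)$ by (U1), and $a(u)$ is not bad. The remaining $a$ have proportion at most $\varepsilon$. So for random $(a,c,h)$, the equation $a(u)$ is bad with probability at most $3\varepsilon$.

For fixed $(c,h)$, the map $a\mapsto a(u)$ is a translation of $\Eq(\cL)$. Hence $a(u)$ is uniformly distributed, and the bad equations have proportion at most $3\varepsilon$. This proves Proposition \ref{p:main}. Theorem \ref{t:tight} follows by \S\ref{su:W}, and Theorem \ref{t:main} then follows from Lemma \ref{l:kappa}.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{c:cons}
Let $p\le7$. The following statements hold for a proportion of the $E\in\mathcal E_n$ which tends to $1$ as $n\to\infty$.
\begin{enumerate}
\item The module $X_{E/K}$ is finitely generated over $\Z_p$. The same holds for $X_{E/L}$, for every finite Galois $p$-extension $L/K$ unramified outside the ordinary places of $E$.
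\item The surface $\cS$ is Hodge-Witt, and $\mathrm{Br}(\cS_{\bar\F_q})[p]$ is finite.
\item The $L$-function of $E$, as a polynomial in $q^{-s}$, has exactly $n+g-1+\kappa(E)$ reciprocal roots of $q$-valuation less than $1$. Their valuations have sum $\kappa(E)$, which is bounded in probability.
\end{enumerate}
\end{corollary}

\begin{proof}
Statements (1) and (2) follow from Theorem \ref{t:main} and \cite[Theorem 2.1.5, Proposition 3.4.2]{LLSTT21}.

For (3), let $n>0$ and $\kappa(E)<\infty$. Since $\dim_{\F_q}\coh^1(\cS,\O_\cS)=g$, the Picard scheme of $\cS$ is smooth. So $M$ is the Cartier module of a formal Lie group of dimension $n+g-1$ \cite[II, \S4]{AM77}, and this group has finite height. Thus $M$ is free over $W(\F_q)$ of rank $n+g-1+\kappa(E)$, and its slopes have sum $\kappa(E)$. By \cite[II, \S3]{Ill79}, $M\otimes\Q$ is the part of the second crystalline cohomology of $\cS$ with slopes less than $1$. By \cite[Proposition 3.3.1]{LLSTT21}, the Frobenius eigenvalues on this part are the reciprocal roots in question.
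\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item The group $M/(FM+VM)$ is the cokernel of $\psi_0$, so $\kappa(E)\ge\deg D(A)$. For any fixed $v$ and $B$, a positive proportion of the minimal equations have $\ord_vA\ge pB$. Hence a positive proportion of the surfaces are not ordinary, and the bound in Theorem \ref{t:tight} must depend on $\varepsilon$.
\item For $p\ge11$, the Hasse invariant involves both $a_4$ and $a_6$. The operator $G$ then varies along the pencil, and \eqref{e:schur} no longer expresses $\Phi_k$ as a polynomial of bounded degree. We do not know how to prove Theorem \ref{t:main} in that case.
\end{enumerate}
\end{remark}

\end{document}
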